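\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\MH}{MH}

\title{Monotonicity, integral magnitude homology,\\ and the second phase transition of diagonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is diagonal if its integral magnitude homology vanishes off the diagonal. Asao, Hiraoka and Kanazawa found that the Erd\H os--R\'enyi graph $G_{n,p}$ loses this property around $p=1/n$ and has regained it by the time $p$ is of order $(\log n/n)^{1/3}$. They left open whether the return takes place at a threshold. We prove that it does. The reason is that, for graphs of diameter two, diagonality survives the addition of edges. We also show that the order of the threshold lies between $(\log n/n)^{1/2}$ and $(\log n/n^2)^{1/5}$. The upper bound comes from a new criterion for diagonality, which applies to graphs much sparser than the pawful random graphs. When the length grading is bounded, we prove that the lower bound gives the true order. All the results hold with integer coefficients.
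\end{abstract}

\section{Introduction}
Leinster's {\it magnitude}~\cite{Le} is a numerical invariant of metric spaces modeled on the Euler characteristic. For a graph $G$, Hepworth--Willerton~\cite{HW} lifted it to a family of abelian groups $\MH_{k,\ell}(G)$, the {\it magnitude homology}. They called $G$ {\it diagonal} if $\MH_{k,\ell}(G)=0$ whenever $k\ne\ell$. The magnitude homology of a diagonal graph is torsion-free and can be read off from the magnitude. Ivanov--Mukoseev~\cite{IM} showed that diagonality is equivalent to the Koszul property of the distance algebra over every field.

Several sufficient conditions for diagonality are known. Joins are diagonal~\cite{HW}, as are the pawful graphs of Gu~\cite{Gu} and their generalization by Tajima--Yoshinaga~\cite{TY1}. Recently Misawa--Nishimura--Saito--Tanaka~\cite{MNST} proved the same for reducive graphs, which include all weakly modular graphs.

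The question of when a typical graph is diagonal was raised by Asao--Hiraoka--Kanazawa~\cite{AHK}. Let $G_{n,p}$ be the random graph on $n$ vertices whose edges appear independently with probability $p=p(n)$. We write a.a.s.\ for ``with probability tending to one as $n\to\infty$''. It is proved in~\cite{AHK} that $G_{n,p}$ is a.a.s.\ diagonal for $p=o(n^{-1})$, a.a.s.\ non-diagonal when $p=\omega(n^{-1})$ and $p=o(n^{-3/4})$, and a.a.s.\ diagonal for $p\ge((3+\eps)\log n/n)^{1/3}$. That paper asks what happens in the remaining range, and in particular whether there is a second threshold at all. For the Eulerian variant of magnitude homology, random graphs have been studied in~\cite{GM,Me}.

In this article, we prove that the second threshold exists, and we narrow the range containing it from both sides. Two features of the problem make it harder than the vanishing of a single Betti number. Diagonality involves infinitely many lengths $\ell$ for each graph, and it forbids torsion, which arguments in characteristic zero do not detect.

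We begin with two deterministic results, proved in Section~\ref{sec:det}. We say that $G$ is {\it diagonal up to length $L$} if $\MH_{k,\ell}(G)=0$ for all $k\ne\ell$ with $\ell\le L$. Diagonality is not a monotone property, but it becomes one at diameter two.

\begin{thm}\label{thm:mono}
Let $G$ be a graph of diameter at most two, and let $G'$ be obtained from $G$ by adding edges. If $G$ is diagonal up to length $L$, then so is $G'$. In particular, if $G$ is diagonal, then so is $G'$.
\end{thm}

Let $N(v)$ be the set of neighbors of a vertex $v$. Put $N[v]=N(v)\cup\{v\}$ and $N[S]=\bigcup_{s\in S}N[s]$. A set $S\subset V=V(G)$ is {\it dominating} if $N[S]=V$. For vertices $s,s'$, define
\[
Y(s,s')\coloneqq N\bigl[N(s)\cap N(s')\bigr].
\]
For $S\subset V$ and $v\in V$, let $\Gamma_v(S)$ be the graph on $S$ in which distinct $s,s'$ are adjacent when $v\in Y(s,s')$. We call $S$ {\it cohesive} if it is nonempty and $\Gamma_v(S)$ is connected for every $v\in V$.

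\begin{thm}\label{thm:crit}
A graph $G$ is diagonal if it satisfies the following two conditions.
\begin{enumerate}
\item[\rm(a)] $N(s)\cap N(s')$ is cohesive for all vertices $s,s'$, equal or not.
\item[\rm(b)] $Y(s,s')\cap Y(s',s'')\cap Y(s,s'')$ contains a cohesive dominating set for all distinct vertices $s,s',s''$.
\end{enumerate}
\end{thm}

The exponent $1/3$ in~\cite{AHK} arises from requiring a common neighbor for every triple of vertices. Theorem~\ref{thm:crit} can apply when almost no triple has one.

We turn to the stochastic results, proved in Section~\ref{sec:random}. The first answers the existence question of~\cite{AHK}.

\begin{thm}\label{thm:threshold}
There is a function $p_*=p_*(n)$ with the following properties.
\begin{enumerate}
\item[\rm(1)] If $p=\omega(n^{-1})$ and $p=o(p_*)$, then $G_{n,p}$ is non-diagonal a.a.s.
\item[\rm(2)] If $p=\omega(p_*)$, then $G_{n,p}$ is diagonal a.a.s.
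\item[\rm(3)] For all large $n$, we have $(\log n/n)^{1/2}\le p_*\le4(\log n/n^2)^{1/5}$.
\end{enumerate}
\end{thm}

Thus diagonality has exactly two thresholds, $n^{-1}$ and $p_*$. The bounds in (3) come from the following more precise statements.

\begin{thm}\label{thm:bounds}
Let $\eps>0$ be fixed.
\begin{enumerate}
\item[\rm(1)] If $np\to\infty$ and $np^2\le(5/4-\eps)\log n$, then a.a.s.\ $G_{n,p}$ is not diagonal up to length $3$.
\item[\rm(2)] If $p\ge4(\log n/n^2)^{1/5}$, then $G_{n,p}$ is diagonal a.a.s.
\end{enumerate}
\end{thm}

Our last theorem shows that the lower bound has the right order for any fixed range of lengths $\ell\le L$ with $L\ge3$. It also allows $L$ to grow with $n$.

\begin{thm}\label{thm:length}
Let $L=L(n)\ge2$ be an integer. If $np^2\ge1000L^2\log n$, then a.a.s.\ $G_{n,p}$ is diagonal up to length $L$.
\end{thm}

\begin{cor}
Let $p=n^{-\alpha}$ with $0<\alpha<1$ fixed. Then a.a.s.\ $G_{n,p}$ is non-diagonal if $\alpha\ge1/2$, and diagonal if $\alpha<2/5$. If $2/5\le\alpha<1/2$, then it is a.a.s.\ diagonal up to length $n^\beta$ for every fixed $\beta<1/2-\alpha$.
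\end{cor}

\begin{rem}
We do not determine the order of $p_*$. We expect it to be $(\log n/n)^{1/2}$. However, the proof of Theorem~\ref{thm:length} uses new random edges for each unit of length, so it cannot reach all lengths at once.
\end{rem}

The rest of the article has three sections. Section~\ref{sec:notation} fixes notation and restates diagonality as a property of a poset. Section~\ref{sec:det} contains the algebraic and combinatorial arguments. Section~\ref{sec:random} applies them to Erd\H os--R\'enyi graphs.

\section{Notations for magnitude homology and posets}\label{sec:notation}
All graphs are finite, simple and undirected, and $d$ denotes the path metric. All homology groups have integer coefficients.

\subsection{Magnitude homology}
The {\it length} of a tuple $(x_0,\dots,x_k)$ of vertices is $\sum_{i=1}^kd(x_{i-1},x_i)$. Let $\MC^{x,y}_{k,\ell}(G)$ be the free abelian group on the tuples of length $\ell$ with $x=x_0\ne x_1\ne\dots\ne x_k=y$. Its differential is $\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if the length is preserved, and is zero otherwise. The homology is denoted by $\MH^{x,y}_{k,\ell}(G)$, and $\MH_{k,\ell}(G)$ is the direct sum of these groups over all $x,y$. It vanishes for $k>\ell$.

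A bounded complex of finitely generated free abelian groups is {\it concentrated in degree $r$} if its homology is free and vanishes in all other degrees. This includes acyclic complexes. The property is preserved by extensions. By the K\"unneth theorem it is also preserved by tensor products, with the degrees adding. We write $[1]$ for the shift raising degrees by one.

\subsection{Ranked posets}
A {\it ranked poset} is a finite poset $P$ with a strictly increasing function $h\colon P\to\Z$, called the height. For $a,b\in P$, let $C(a,b)$ be the complex generated in degree $k$ by the chains $a=a_0<\dots<a_k=b$. Its differential is the sum over $0<i<k$ of $(-1)^i$ times the deletion of $a_i$. Thus $C(a,a)=\Z$ in degree zero, and $C(a,b)=0$ unless $a\le b$. For $X\subset P$, let $C^X(a,b)$ be the subcomplex generated by the chains with $a_1,\dots,a_{k-1}\in X$.

\begin{df}
A ranked poset is {\it Cohen--Macaulay} if $C(a,b)$ is concentrated in degree $h(b)-h(a)$ for all $a,b$. It is {\it layered} if $a<b$ whenever $h(b)-h(a)\ge2$.
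\end{df}

Since $C(a,b)$ vanishes above degree $h(b)-h(a)$, its homology in that degree is automatically free.

For a graph $G$, let $P_L(G)$ be the set $V\times\{0,\dots,L\}$ with $h(v,t)=t$ and
\[
(u,s)\le(v,t)\iff d(u,v)\le t-s.
\]
This is the causal order of Tajima--Yoshinaga~\cite{TY2} at integer times, which also underlies the complexes of Asao--Izumihara~\cite{AI}. It is layered if $G$ has diameter at most two. The next proposition is a variant of their descriptions of magnitude homology. Its algebraic counterpart is the passage from the distance algebra to a tiled order, for which see~\cite{CX}. We include a proof.

\begin{prop}\label{prop:CM}
A graph $G$ is diagonal up to length $L$ if and only if $P_L(G)$ is Cohen--Macaulay.
\end{prop}

\begin{proof}
Let $C=C((x,0),(y,\ell))$. A chain $((x_i,t_i))_{i=0}^k$ is determined by the tuple $(x_0,\dots,x_k)$ and the integers $w_i=t_i-t_{i-1}-d(x_{i-1},x_i)\ge0$. The only restrictions are that the tuple has length $\ell-\sigma$, where $\sigma=\sum_iw_i$, and that no $i$ satisfies both $x_{i-1}=x_i$ and $w_i=0$.

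Deleting a point does not decrease $\sigma$, so $\sigma$ filters $C$. The graded piece with given $\sigma$ is the normalized complex of the degreewise tensor product of two simplicial abelian groups. The first is generated by the tuples from $x$ to $y$ of length $\ell-\sigma$, with repetitions allowed, and its normalized complex is $\MC^{x,y}_{*,\ell-\sigma}(G)$. The second is the weight $\sigma$ part of the bar construction of the polynomial ring $\Z[t]$. Its homology is $\Z$ in degree $\sigma$ for $\sigma=0,1$, and zero for $\sigma\ge2$. By the Eilenberg--Zilber and K\"unneth theorems, we obtain an exact sequence
\[
\MH^{x,y}_{k-1,\ell-1}(G)\to H_k(C)\to\MH^{x,y}_{k,\ell}(G)\to\MH^{x,y}_{k-2,\ell-1}(G).
\]
If $G$ is diagonal up to length $\ell-1$ and $k<\ell$, the two outer groups vanish. The statement follows by induction on $\ell$.
\end{proof}

\section{Diameter and diagonality of graphs}\label{sec:det}
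Section~\ref{ssec:add} proves Theorem~\ref{thm:mono} together with a version for diameter three. Section~\ref{ssec:cycles} reduces diagonality to a spanning property of groups of cycles, and Section~\ref{ssec:crit} derives Theorem~\ref{thm:crit} from this reduction.

\subsection{Adding edges}\label{ssec:add}

\begin{lem}\label{lem:moves}
Let $P$ be Cohen--Macaulay. Let $P'$ be a ranked poset with the same elements and heights, whose relations are those of $P$ together with either
\begin{enumerate}
\item[\rm(A)] exactly one new relation $u<w$, where $h(w)=h(u)+1$, or
\item[\rm(B)] exactly three new relations $u<z$, $z<w$, $u<w$, where $h(w)=h(u)+2$.
\end{enumerate}
Then $P'$ is Cohen--Macaulay.
\end{lem}

\begin{proof}
Write $C$ and $C'$ for the complexes of $P$ and $P'$. In case (A), a new chain contains $u$ and $w$ consecutively. Cutting it between them gives
\[
C'(a,b)/C(a,b)\cong\bigl(C(a,u)\otimes C(w,b)\bigr)[1].
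\]
This is concentrated in degree $h(b)-h(a)$, and hence so is $C'(a,b)$.

In case (B), let $F\subset C'(a,b)$ be the subcomplex generated by the chains that do not contain both $u$ and $w$. It contains $C(a,b)$. A new chain in $F$ uses exactly one of the steps $u<z$ and $z<w$, so
\[
F/C(a,b)\cong\bigl(C(a,u)\otimes C(z,b)\bigr)[1]\oplus\bigl(C(a,z)\otimes C(w,b)\bigr)[1].
\]
Hence $F$ is concentrated in degree $h(b)-h(a)$. Moreover,
\[
C'(a,b)/F\cong C(a,u)\otimes C'(u,w)\otimes C(w,b).
\]
Since $u\not<w$ in $P$, the only element between $u$ and $w$ in $P'$ is $z$. Thus $C'(u,w)$ is acyclic, and so is $C'(a,b)/F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mono}]
If we add to a layered poset any relation between consecutive heights, the result is again a layered poset. We can therefore pass from $P_L(G)$ to $P_L(G')$ by moves of type (A). Now apply Lemma~\ref{lem:moves} and Proposition~\ref{prop:CM}.
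\end{proof}

In algebraic terms, this is akin to Anick's principle that strong freeness of a set of relations can be checked on leading terms~\cite{An}.

The proof of Theorem~\ref{thm:threshold} also needs to deal with diagonal graphs of diameter three. We call two vertices {\it remote} if their distance in $G$ is at least three, and we call a vertex {\it exceptional} if it is remote from some vertex.

\begin{prop}\label{prop:three}
Let $G$ be a diagonal graph of diameter at most three, and let $G'$ be obtained from $G$ by adding edges. Suppose that each ordered remote pair $(x,y)$ is assigned a common neighbor $z(x,y)$ of $x$ and $y$ in $G'$, so that the following hold.
\begin{enumerate}
\item[\rm(i)] The vertex $z(x,y)$ is not exceptional, and its closed neighborhood in $G$ contains no vertex remote from $x$ or from $y$.
\item[\rm(ii)] If $(x,y)\ne(x',y')$ and $z(x,y)=z(x',y')$, then $x$ is not remote from $y'$, and $x'$ is not remote from $y$.
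\end{enumerate}
Then $G'$ is diagonal and has diameter at most two.
\end{prop}

\begin{proof}
The claim on the diameter is clear. Start from $P_L(G)$. For each $0<i<L$ and each ordered remote pair $(x,y)$ in turn, add the three relations among
\[
u=(x,i-1),\qquad z=(z(x,y),i),\qquad w=(y,i+1).
\]
We check that each step is a move of type (B).

Suppose that $(v,i-1)<z$ before the step. As $z(x,y)$ is not exceptional, either $v$ lies in the closed neighborhood of $z(x,y)$ in $G$, or $v=x'$ for another pair with $z(x',y')=z(x,y)$. In both cases $v$ is not remote from $y$. Hence $v\ne x$, and $(v,i-1)<w$ already holds. Symmetrically, $z<(v,i+1)$ implies $v\ne y$ and $u<(v,i+1)$. In particular $u<z$ and $z<w$ are new. The relation $u<w$ is new by construction.

For transitivity, only pairs whose heights differ by two need checking, because $G$ has diameter at most three. We have just treated the composites having $z$ in the middle. Any other composite involving a new relation has $z$ as an endpoint, and $z$ is comparable with all elements of height $i\pm2$ because $z(x,y)$ is not exceptional.

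After all the steps we have a layered Cohen--Macaulay poset whose relations all hold in $P_L(G')$. Moves of type (A) then lead to $P_L(G')$. Since $L$ is arbitrary, $G'$ is diagonal.
\end{proof}

We shall also add elements rather than relations.

\begin{lem}\label{lem:seed}
Let $X$ and $Y$ be subsets of a ranked poset. Suppose that $C^X(a,b)$ is concentrated in degree $h(b)-h(a)$ for all $a,b\in Y$. Then the same holds for $C^{X'}(a,b)$ whenever $X\subset X'\subset X\cup Y$.
\end{lem}

\begin{proof}
It suffices to treat $X'=X\cup\{z\}$ with $z\in Y\setminus X$. The quotient $C^{X'}(a,b)/C^X(a,b)$ is $C^X(a,z)\otimes C^X(z,b)$ if $a<z<b$, and zero otherwise.
\end{proof}

\subsection{Cycles of top degree}\label{ssec:cycles}
Fix a graph $G$, a vertex $y$, and nonempty sets $U_1,U_2,\ldots\subset V$. For $A\subset V$, put $Z_0(A)=\Z$ if $y\in A$ and $Z_0(A)=0$ otherwise. For $j\ge1$, define
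\[
Z_j(A)\coloneqq\Bigl\{(c_v)_{v\in A\cap U_j}\Bigm|c_v\in Z_{j-1}(N[v]),\ \sum_vc_v=0\Bigr\}.
\]
Extending by zero, we regard $Z_j(A)$ as a subgroup of $Z_j(V)$. The sum above is taken in $Z_{j-1}(V)$.

\begin{df}
For $j\ge1$, a set $A\subset V$ is {\it $j$-spanning} if
\[
\sum_{v\in A\cap U_j}Z_{j-1}(N[v])=Z_{j-1}(V).
\]
\end{df}

Any set containing a $j$-spanning set is $j$-spanning.

\begin{lem}\label{lem:glue}
We have $Z_j(A\cup B)=Z_j(A)+Z_j(B)$ if $j=0$, or if $j\ge1$ and $A\cap B$ is $j$-spanning.
\end{lem}

\begin{proof}
The case $j=0$ is clear. Let $j\ge1$ and $c\in Z_j(A\cup B)$. By the spanning assumption, the entries of $c$ on $A\setminus B$ can be completed by entries on $A\cap B$ to an element $c'\in Z_j(A)$. Then $c-c'\in Z_j(B)$.
\end{proof}

We next interpret $Z_j(A)$ homologically. Order $V\times\Z$ by declaring $(u,s)<(v,t)$ if $t\ge s+2$, or if $t=s+1$ and $v\in N[u]$. This agrees with the order of $P_L(G)$ when $G$ has diameter at most two. Fix $b=(y,t)$. For $j\ge1$, let $D_j(A)$ be the complex generated in degree $k\ge0$ by the chains $a_1<\dots<a_k<b$ with
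\[
a_1,\dots,a_k\in\bigl((A\cap U_j)\times\{t-j\}\bigr)\cup\bigcup_{1\le i<j}\bigl(U_i\times\{t-i\}\bigr).
\]
The differential is the alternating sum of the deletions of $a_1,\dots,a_k$. Let $D_0(A)$ be $Z_0(A)$ in degree zero. Sorting chains by their element of height $t-j$, if any, we get an exact sequence
\begin{equation}\label{eq:ses}
0\to D_{j-1}(V)\to D_j(A)\to\bigoplus_{v\in A\cap U_j}D_{j-1}(N[v])[1]\to0.
\end{equation}
Its connecting map is induced by the sum of the inclusions into $D_{j-1}(V)$. The complex $D_j(A)$ vanishes above degree $j$. By induction, $H_j(D_j(A))=Z_j(A)$, and we have an injection
\begin{equation}\label{eq:inj}
Z_{j-1}(V)\Big/\sum_{v\in A\cap U_j}Z_{j-1}(N[v])\hookrightarrow H_{j-1}(D_j(A)).
\end{equation}

\begin{lem}\label{lem:span}
Let $G$ have diameter at most two, let $x\in V$, and let $1\le m<t\le L$. Suppose that $N[x]$ is $m$-spanning, and that $N[v]$ is $j$-spanning for all $1\le j<m$ and $v\in U_{j+1}$. Put $X=\bigcup_{j=1}^mU_j\times\{t-j\}\subset P_L(G)$. Then $C^X((x,t-m-1),(y,t))$ is concentrated in degree $m+1$.
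\end{lem}

\begin{proof}
We show by induction on $j\le m$ that $D_j(A)$ is concentrated in degree $j$ for every $j$-spanning set $A$. The complexes $D_{j-1}(N[v])$ with $v\in U_j$, and $D_{j-1}(V)$, are concentrated in degree $j-1$. This is trivial for $j=1$. For $j\ge2$ it is the induction hypothesis, since the sets $N[v]$, and hence $V$, are $(j-1)$-spanning. By~\eqref{eq:ses}, the only possible homology of $D_j(A)$ below degree $j$ is the left-hand side of~\eqref{eq:inj}, which is zero. Finally, the complex in the statement is isomorphic to $D_m(N[x])[1]$.
\end{proof}

\subsection{Diagonality from cohesive sets}\label{ssec:crit}
We prove Theorem~\ref{thm:crit} by an induction over a family of vertex sets. This is in the spirit of Koszul filtrations~\cite{CTV} and of the reduction in~\cite{MNST}. The difference is that we do not add the vertices of a set one at a time. We use the identity $(e_s-e_{s'})+(e_{s'}-e_{s''})=e_s-e_{s''}$ to pass information between pairs.

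\begin{proof}[Proof of Theorem~\ref{thm:crit}]
By (a), any two vertices have a common neighbor. Thus $G$ has diameter at most two, and each $N(x)$ is cohesive and dominating. Fix $y$, and take $U_j=V$ for all $j\ge1$. We claim that for every $j\ge0$,
\begin{equation}\label{eq:claim}
\sum_{s\in S}Z_j(N[s])=Z_j(N[S])\quad\text{for every cohesive set }S.
\end{equation}
For a given $j$, this implies that cohesive dominating sets are $(j+1)$-spanning. So the claim gives the theorem by Lemma~\ref{lem:span} and Proposition~\ref{prop:CM}.

The claim is trivial for $j=0$. Let $j\ge1$, assume it for all smaller indices, and let $S$ be cohesive. Write $W(A)=Z_{j-1}(A)$, and let $(e_s)_{s\in S}$ be the standard basis of $\Z^S$. Define
\[
\Sigma\coloneqq\sum_{s\ne s'\in S}\ \sum_{u\in N(s)\cap N(s')}(e_s-e_{s'})\otimes W(N[u])\ \subset\ \Z^S\otimes W(V).
\]
We first show that
\begin{equation}\label{eq:sigma}
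\Sigma=\Bigl\{\sum_{s\in S}e_s\otimes w_s\Bigm|w_s\in W(V),\ \sum_sw_s=0\Bigr\}.
\end{equation}

For distinct $s,s'\in S$, call a set $A$ {\it admissible for $\{s,s'\}$} if $(e_s-e_{s'})\otimes W(A)\subset\Sigma$. By (a) and the induction hypothesis, $Y(s,s')$ is admissible. For each unordered pair, choose a maximal admissible set $\bar Y(s,s')$ containing $Y(s,s')$.

Let $s,s',s''\in S$ be distinct, and put $A=\bar Y(s,s')\cap\bar Y(s',s'')$ and $B=\bar Y(s,s'')$. By the identity stated before the proof, $A$ is admissible for $\{s,s''\}$. By (b), the set $A\cap B$ contains a cohesive dominating set, which is $(j-1)$-spanning if $j\ge2$. Lemma~\ref{lem:glue} gives $W(A\cup B)=W(A)+W(B)$. Hence $A\cup B$ is admissible for $\{s,s''\}$, and maximality yields
\[
\bar Y(s,s')\cap\bar Y(s',s'')\subset\bar Y(s,s'').
\]
For each $v\in V$, the relation ``$s=s'$ or $v\in\bar Y(s,s')$'' is therefore an equivalence relation on $S$. It holds along the edges of the connected graph $\Gamma_v(S)$, so it holds for all pairs. Thus $\bar Y(s,s')=V$ for every pair, which proves~\eqref{eq:sigma}.

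Now let $c=(c_u)\in Z_j(N[S])$. Choose elements $c_{s,u}\in W(N[u])$, for $s\in S$ and $u\in N[s]$, with $\sum_sc_{s,u}=c_u$ for every $u$. For instance, assign each $c_u$ to a single $s$. Since $\sum_uc_u=0$, the element
\[
\rho=\sum_{s\in S}e_s\otimes\sum_{u\in N[s]}c_{s,u}
\]
lies in $\Sigma$ by~\eqref{eq:sigma}. If $u\in N(s)\cap N(s')$ and $w\in W(N[u])$, we may subtract $w$ from $c_{s,u}$ and add it to $c_{s',u}$. This preserves $\sum_sc_{s,u}$ and subtracts $(e_s-e_{s'})\otimes w$ from $\rho$. By the definition of $\Sigma$, finitely many such changes make $\rho=0$. Then $(c_{s,u})_{u\in N[s]}$ belongs to $Z_j(N[s])$ for each $s$, and these elements add up to $c$. The reverse inclusion in~\eqref{eq:claim} is obvious.
\end{proof}

\section{Stochastic behavior of diagonality}\label{sec:random}
Throughout this section $n$ is large. We use the Chernoff bound in the following form: a binomial variable with mean $\mu$ differs from $\mu$ by at least $\delta\mu$ with probability at most $2e^{-\delta^2\mu/3}$, for $0<\delta\le1$.

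\subsection{Location of the second transition}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}~$(1)$]
Call a tuple $(x,a,b,y,c)$ {\it rigid} if it forms an induced $5$-cycle in this order, and no vertex outside it is a common neighbor of $\{x,b\}$ or of $\{a,y\}$. We call these two pairs {\it marked}.

Given a rigid tuple, consider the elements strictly between $(x,0)$ and $(y,3)$ in $P_3(G)$. In their comparability graph, the edge $(a,1)<(b,2)$ is a connected component, and $(c,1)$ lies outside it. The reduced zeroth homology of this graph is $H_2(C((x,0),(y,3)))$. So $P_3(G)$ is not Cohen--Macaulay. By Proposition~\ref{prop:CM}, it suffices to show that the number $\xi$ of rigid tuples is positive a.a.s.

Put $\lambda=np^2$. Since $np^3\to0$, we have $\E\xi=(1+o(1))(np)^5e^{-2\lambda}$. Consider two tuples sharing $i$ vertices, $g$ cycle edges and $f$ marked pairs, so that $i\ge2f$. A vertex outside both is a common neighbor of one of the $4-f$ marked pairs with probability at least $(4-f)p^2-6p^3$. Hence both tuples are rigid with probability at most
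\[
(1+o(1))p^{10-g}e^{-(4-f)\lambda}.
\]
The pairs with $i=0$ thus contribute at most $(1+o(1))(\E\xi)^2$ to $\E\xi^2$. The pairs with given $i\ge1$, $g$ and $f$ contribute $O((\E\xi)^2/M)$, where $M=n^ip^ge^{-f\lambda}$. If $i\le4$, the shared edges form a forest, so $g\le i-1$. It follows that
\[
M\ge\min\bigl\{n,\ n(np)e^{-\lambda},\ n(np)^3e^{-2\lambda},\ (np)^5e^{-2\lambda}\bigr\}.
\]
When $\lambda\le1$, this tends to infinity because $np\to\infty$. When $\lambda\ge1$, we have $np\ge n^{1/2}$, so $M\ge\min\{n^{1/4},n^{2\eps}\}$. Thus $\E\xi^2=(1+o(1))(\E\xi)^2$, and Chebyshev's inequality finishes the proof.
\end{proof}

For the upper bound, we take
\begin{equation}\label{eq:p}
p=4(\log n/n^2)^{1/5}.
\end{equation}
Then $n^2p^5=1024\log n$, $np^2=n^{1/5+o(1)}$ and $np^3\to0$.

\begin{lem}\label{lem:conn}
Assume~\eqref{eq:p}. Let $S,R\subset V$ be disjoint sets with $\#S\ge np^2/2$ and $\#R\ge np/4$, and let the edges between them appear independently with probability $p$. Join two elements of $S$ when they have a common neighbor in $R$. The resulting graph on $S$ is connected with probability at least $1-n^{-13}$.
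\end{lem}

\begin{proof}
Suppose first that $\#S=m\coloneqq\lceil np^2/2\rceil$, so that $mp\le1$. Split $S$ into parts of sizes $k$ and $m-k$, where $1\le k\le m/2$. A vertex of $R$ has neighbors in both parts with probability at least $(kp/2)(mp/4)\ge knp^4/16$. The probability that no vertex of $R$ does is at most $\exp(-kn^2p^5/64)=n^{-16k}$. Summing over all splittings bounds the probability of disconnection by $2n^{-15}$. In general, place each pair of elements of $S$ in a subset of size $m$, and take a union bound over the pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounds}~$(2)$]
We show that, under~\eqref{eq:p}, conditions (a) and (b) of Theorem~\ref{thm:crit} hold a.a.s. Since (a) forces diameter at most two, Theorem~\ref{thm:mono} then covers all larger $p$. Each estimate on the size of a set below fails with probability $n^{-\omega(1)}$, by the Chernoff bound.

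For (a), fix $s,s',v$ and reveal the edges at these vertices. The set $S=N(s)\cap N(s')$ has at least $np^2/2$ elements. If $v\in N[s]\cup N[s']$, then $\Gamma_v(S)$ is complete, because $s$ and $s'$ are adjacent to all of $S$. Otherwise, put $R=N(v)\setminus S$. It has at least $np/4$ elements, and neither $S$ nor $R$ contains $s$, $s'$ or $v$. The edges between $S$ and $R$ have not been revealed, so Lemma~\ref{lem:conn} shows that $\Gamma_v(S)$ is connected with probability at least $1-n^{-13}$. A union bound gives (a).

For (b), fix distinct $s,s',s''$, and split the other vertices into three sets $V_1,V_2,V_3$ of nearly equal size. Reveal the edges between $\{s,s',s''\}$ and $V_1$. Each of the three pairs has at least $np^2/4$ common neighbors in $V_1$. We can thus choose disjoint sets $S_1,S_2,S_3\subset V_1$ of size $k=\lceil np^2/20\rceil$, one inside the common neighborhood of each pair. Let $T$ be the set of vertices of $V_2$ that have a neighbor in every $S_i$. Then
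\[
T\subset Y(s,s')\cap Y(s',s'')\cap Y(s,s'').
\]
The vertices of $V_2$ belong to $T$ independently with probability
\[
\theta=\bigl(1-(1-p)^k\bigr)^3=\Theta(n^3p^9).
\]
In particular $\#T=n^{2/5+o(1)}$, which exceeds $np^2$.

Fix $v\in V$. The events ``$u\in T\cap N(v)$'', for $u\in V_2\setminus\{v\}$, depend on disjoint sets of unrevealed edges. Each has probability at least $p\theta$, as increasing events are positively correlated. Since $np\theta=\Theta(\log^2n)$, we have $v\in N[T]$ with probability $1-n^{-\omega(1)}$.

Next reveal the edges that determine $T$ and the edges at $v$. Lemma~\ref{lem:conn} applies to $T\setminus\{v\}$ and $R=N(v)\cap V_3$. Hence $\Gamma_v(T\setminus\{v\})$ is connected with probability $1-O(n^{-13})$. If $v\in T$, then $v$ is adjacent in $\Gamma_v(T)$ to every other element, since by (a) it has a common neighbor with each of them. A union bound over $s,s',s'',v$ shows that a.a.s.\ all the sets $T$ are dominating and cohesive.
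\end{proof}

\begin{rem}
These graphs are not reducive, and hence not pawful~\cite{MNST}. Indeed, the definition in~\cite{MNST}, applied to a one-element set, forces a reducive graph of diameter two to have an edge $\{u,w\}$ with $N[u]\cap N[w]$ dominating. Under~\eqref{eq:p}, a.a.s.\ each such set dominates only $O(n^2p^3)=o(n)$ vertices.
\end{rem}

\subsection{Existence of the threshold}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\cP$ be the property of being diagonal and having diameter at most two. By Theorem~\ref{thm:mono}, it is monotone increasing on graphs with a given vertex set. It holds for the complete graph and fails for the edgeless graph. Define $p_*$ by $\P(G_{n,p_*}\text{ satisfies }\cP)=1/2$. By the theorem of Bollob\'as--Thomason~\cite{BT}, the probability of $\cP$ tends to zero if $p=o(p_*)$ and to one if $p=\omega(p_*)$. This gives (2), and Theorem~\ref{thm:bounds} gives (3).

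For (1), we must exclude diagonal graphs of diameter greater than two. By Theorem~\ref{thm:bounds}~(1), after passing to subsequences we may assume that $np^2\ge1.2\log n$. Note that $p\to0$ by (3). The graph $G=G_{n,p}$ has the following properties a.a.s.
\begin{itemize}
\item All degrees lie between $np/2$ and $2np$.
\item Each vertex is remote from at most five vertices. Indeed, a given vertex is remote from six given vertices with probability at most
\[
\bigl(1-p(1-(1-p)^6)\bigr)^{n-7}=e^{-(6+o(1))np^2}=o(n^{-7}).
\]
\item There are $o(n)$ exceptional vertices, since their expected number is at most $n^2(1-p^2)^{n-2}\le n^{0.8+o(1)}$.
\end{itemize}
Fix such a graph $G$. For any $x$ and $y$, some neighbor of $y$ is not remote from $x$, so the diameter is at most three. Also, for each remote pair, all but $o(n)$ vertices satisfy condition (i) of Proposition~\ref{prop:three}.

Let $G'$ be the union of $G$ with an independent copy of $G_{n,10p}$. For a remote pair $(x,y)$, count the vertices that satisfy (i) and are joined to both $x$ and $y$ in this copy. The count is binomial with mean at least $100\log n$. Hence a.a.s.\ every remote pair has more than $50$ such candidates. Condition (ii) forbids an ordered pair to share its vertex with at most $2\cdot5^2=50$ other ordered pairs. So the vertices $z(x,y)$ can be chosen greedily.

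The graph $G'$ is an Erd\H os--R\'enyi graph with edge probability at most $11p$. Proposition~\ref{prop:three} now yields
\[
\P(G_{n,p}\text{ is diagonal})\le\P(G_{n,11p}\text{ satisfies }\cP)+o(1).
\]
The right-hand side tends to zero because $11p=o(p_*)$.
\end{proof}

\subsection{Vanishing up to a given length}
We now prove Theorem~\ref{thm:length}. As in the work of Hoffman--Kahle--Paquette~\cite{HKP} and {\L}uczak--Peled~\cite{LP} on random complexes, we kill homology by random additions and control torsion with Hadamard's inequality. Here the rank can be far larger than the number of edges of the graph, so each addition has to remove a definite proportion of the group. Lemma~\ref{lem:glue} provides this.

Assume that $np^2\ge1000L^2\log n$, and put $\nu=n/(2L)$. Then $L\le\sqrt n$ and $\nu p^2\ge500L\log n$.

\begin{lem}\label{lem:randomspan}
Let $m\le L$, and let $U_0=\{y\},U_1,\dots,U_m$ be fixed disjoint sets of vertices of $G_{n,p}$, with $\#U_j\ge\nu$ for $j\ge1$. Let $A_j$ contain each element of $U_j$ with probability $p/2$, independently of each other and of the graph. Then, for $1\le j\le m$,
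\[
\eps_j\coloneqq\P(A_j\text{ is not $j$-spanning})\le n^{-6L}.
\]
\end{lem}

\begin{proof}
The groups $Z_j(A)$ and the notion of a $j$-spanning set depend only on the edges between $U_i$ and $U_{i-1}$ for $i\le j$. A set is $1$-spanning when it meets $N(y)\cap U_1$, so $\eps_1\le(1-p^2/2)^\nu\le n^{-7L}$.

Let $j\ge2$, and reveal the edges between $U_i$ and $U_{i-1}$ for $i<j$. By Markov's inequality, outside an event of probability at most $2\eps_{j-1}$, the conditional probability that $A_{j-1}$ is $(j-1)$-spanning is at least $1/2$. Assume this from now on.

Let $H$ be any quotient of $Z_{j-1}(V)$, and let $H(B)$ denote the image of $Z_{j-1}(B)$ in $H$. Let $\mu$ denote either the rank or, if $H$ is finite, the binary logarithm of the order. We claim that if $B$ contains each element of $U_{j-1}$ independently with probability $p$, then
\begin{equation}\label{eq:decay}
\E\,\mu\bigl(H/H(B)\bigr)\le(1-p/6)\,\mu(H).
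\end{equation}
To see this, color the elements of $U_{j-1}$ independently and uniformly with $r=\lceil2/p\rceil\le3/p$ colors. Let $B_i$ be the union of $A_{j-1}$ and the $i$th color class. Each $B_i$ contains the elements of $U_{j-1}$ independently with probability at most $p$, so $\E\mu(H(B_i))\le\E\mu(H(B))$. If $A_{j-1}$ is $(j-1)$-spanning, repeated use of Lemma~\ref{lem:glue} gives $H=\sum_iH(B_i)$. Therefore
\[
\tfrac12\mu(H)\le\sum_{i=1}^r\E\,\mu(H(B_i))\le\frac3p\,\E\,\mu(H(B)).
\]
Since $\mu$ is additive in short exact sequences, \eqref{eq:decay} follows.

Put $\tau=\lfloor\nu p/8\rfloor$, so that $(1-p/6)^\tau\le n^{-10L}$. Except with probability at most $2n^{-20L}$, the set $A_j$ contains $2\tau$ distinct vertices $v_1,\dots,v_{2\tau}$. Reveal their neighborhoods in $U_{j-1}$ one at a time, and put
\[
Q_i=Z_{j-1}(V)\Big/\sum_{k\le i}Z_{j-1}(N[v_k]).
\]
Inequality~\eqref{eq:decay} applies at each step, conditionally on the previous steps. The rank of $Q_0$ is at most $n^L$, so $Q_\tau$ is infinite with probability at most $n^{-9L}$.

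Suppose that $Q_\tau$ is finite. By~\eqref{eq:inj}, it embeds in the cokernel of the top differential of $D_j(\{v_1,\dots,v_\tau\})$. This is an integer matrix with at most $n^j$ columns, each of Euclidean norm at most $\sqrt j$. The order of the torsion of its cokernel divides every nonzero minor of maximal size. Hadamard's inequality therefore gives
\[
\log_2\#Q_\tau\le\tfrac12n^j\log_2j\le n^{L+1}.
\]
Apply~\eqref{eq:decay} to the logarithm of the order during the remaining $\tau$ steps. We find that $Q_{2\tau}\ne0$ with conditional probability at most $n^{1-9L}$.

If $Q_{2\tau}=0$, then $A_j$ is $j$-spanning. Altogether $\eps_j\le2\eps_{j-1}+n^{-7L}$, and so $\eps_j\le2^jn^{-7L}\le n^{-6L}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Since $n^2(1-p^2)^{n-2}\to0$, the graph $G=G_{n,p}$ has diameter at most two a.a.s. Fix disjoint sets $V_1,\dots,V_{L-1}\subset V$ of size $\lfloor n/L\rfloor$. For $F\subset V$, define
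\[
X_F=\bigcup_{i=1}^{L-1}(V_i\setminus F)\times\{i\},\qquad Y_F=F\times\{0,\dots,L\}.
\]

Let $\#F\le2$, and let $a=(x,s)$ and $b=(y,t)$ be elements of $Y_F$ with $m=t-s-1\ge1$. Put $U_j=V_{t-j}\setminus F$ for $1\le j\le m$. These sets have size at least $\nu$. We check the spanning assumptions of Lemma~\ref{lem:span}.

For $j<m$ and $v\in U_{j+1}$, the set $N[v]\cap U_j$ is a random subset of density $p$, independent of the edges that define $j$-spanning sets. By Lemma~\ref{lem:randomspan}, it fails to be $j$-spanning with probability at most $n^{-6L}\le n^{-12}$. The same argument applies to $N[x]\cap U_m$, unless $m=1$ and $x=y$. In that case the failure probability is at most $(1-p)^\nu\le n^{-12}$.

There are $O(n^4)$ choices of $F,a,b,v$. Hence a.a.s.\ $C^{X_F}(a,b)$ is concentrated in degree $h(b)-h(a)$ for all $F$ with $\#F\le2$ and all $a,b\in Y_F$. Here the pairs with $h(b)-h(a)\le1$ need no argument.

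Since $X_F\subset X_\emptyset\subset X_F\cup Y_F$, Lemma~\ref{lem:seed} gives the same conclusion for $C^{X_\emptyset}(a,b)$. Every pair $a,b\in P_L(G)$ lies in some such $Y_F$. We may therefore apply Lemma~\ref{lem:seed} again, with $X=X_\emptyset$ and $Y=P_L(G)$. It shows that $P_L(G)$ is Cohen--Macaulay, and Proposition~\ref{prop:CM} gives the theorem.
\end{proof}

\begin{thebibliography}{99}
\bibitem{An} D.~Anick, Non-commutative graded algebras and their Hilbert series, J.~Algebra 78 (1982).
\bibitem{AHK} Y.~Asao, Y.~Hiraoka and S.~Kanazawa, Girth, magnitude homology and phase transition of diagonality, Proc. Roy. Soc. Edinburgh Sect.~A (2024); arXiv:2101.09044.
\bibitem{AI} Y.~Asao and K.~Izumihara, Geometric approach to graph magnitude homology, Homology Homotopy Appl. 23 (2021), 297--310.
\bibitem{BT} B.~Bollob\'as and A.~Thomason, Threshold functions, Combinatorica 7 (1987), 35--38.
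\bibitem{CX} A.~Chan and B.~Xing, On representation-theoretic and homological properties of distance algebras of finite graphs, arXiv:2611.22478.
\bibitem{CTV} A.~Conca, N.~V.~Trung and G.~Valla, Koszul property for points in projective spaces, Math. Scand. 89 (2001).
\bibitem{GM} C.~Giusti and G.~Menara, Eulerian magnitude homology: subgraph structure and random graphs, arXiv:2403.09248.
\bibitem{Gu} Y.~Gu, Graph magnitude homology via algebraic Morse theory, arXiv:1809.07240.
\bibitem{HW} R.~Hepworth and S.~Willerton, Categorifying the magnitude of a graph, Homology Homotopy Appl. 19 (2017), 31--60.
\bibitem{HKP} C.~Hoffman, M.~Kahle and E.~Paquette, The threshold for integer homology in random $d$-complexes, Discrete Comput. Geom. 57 (2017).
\bibitem{IM} S.~O.~Ivanov and L.~Mukoseev, On diagonal digraphs, Koszul algebras and triangulations of homology spheres, arXiv:2405.04748.
\bibitem{Le} T.~Leinster, The magnitude of metric spaces, Doc. Math. 18 (2013).
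\bibitem{LP} T.~{\L}uczak and Y.~Peled, Integral homology of random simplicial complexes, Discrete Comput. Geom. 59 (2018).
\bibitem{Me} G.~Menara, On torsion in eulerian magnitude homology of Erd\H os--R\'enyi random graphs, arXiv:2409.03472.
\bibitem{MNST} R.~Misawa, Y.~Nishimura, T.~Saito and Y.~Tanaka, Combinatorial criteria for diagonality in magnitude homology, arXiv:2611.36993.
\bibitem{TY1} Y.~Tajima and M.~Yoshinaga, Magnitude homology of graphs and discrete Morse theory on Asao--Izumihara complexes, arXiv:2110.02458.
\bibitem{TY2} Y.~Tajima and M.~Yoshinaga, Causal order complex and magnitude homotopy type of metric spaces, arXiv:2302.09752.
\end{thebibliography}

\end{document}
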